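\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tn}{\mathcal{T}_n}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{assuma}{Assumption A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Sampling operators in Banach lattices]{A short proof of direct and strong converse inequalities for sampling operators in Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short self-contained proof of Kolomoitsev's direct and strong converse inequalities for linear sampling operators in Banach lattices with uniformly bounded Steklov averages. The hypotheses are unchanged, and one argument serves for the circle and the line. All remainders are bounded pointwise by Poisson integrals. Such integrals vary by at most a constant factor between neighbouring nodes, so the lattice norm and the discrete norm are estimated together. No results on best approximation, one-sided approximation, or moduli of smoothness are needed.
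\end{abstract}

\maketitle

\section{Introduction}

The theorems of Jackson and Bernstein tie the rate of trigonometric approximation in $L_p$ to the decay of a modulus of smoothness. For many convolution operators the error is even equivalent to such a modulus; see~\cite{DL, DI93, T80}. When the norm is not invariant under shifts, ordinary differences can be replaced by deviations from the Steklov averages
$$
A_hf(x)=\int_{-1/2}^{1/2}f(x+ht)\,dt,\qquad \dot A_hf(x)=\int_0^1f(x+ht)\,dt.
$$
Vinogradov~\cite{V23} showed that the classical theory then survives in every Banach lattice $X$ on which the operators $A_h$ are uniformly bounded.

A sampling operator $G_n$ depends on point values, which an integral modulus does not see. Kolomoitsev and Lomako~\cite{KL23} therefore added a discrete term to the modulus in $L_p(\T)$; see~\cite{K25} for $L_p(\R^d)$. Kolomoitsev~\cite{K26} carried this over to Banach lattices, using the quantity
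\begin{equation}\label{om}
\Omega_n(f)=\|(I-\dot A_{\gamma/n})^sf\|_X+\|(I-A_{\gamma/n})^rf\|_{X_n},\qquad 2r\ge s,
\end{equation}
where $\|f\|_{X_n}$ is the norm in $X$ of the step function formed from the samples of $f$. His main result \cite[Theorems~3.1, 3.3, 4.1, and~4.3]{K26} consists of the direct estimate
\begin{equation}\label{i1}
\|f-G_nf\|_X\le C\,\Omega_n(f)
\end{equation}
and the equivalence
\begin{equation}\label{i2}
\|f-G_nf\|_X+\|f-G_nf\|_{X_n}\asymp\Omega_n(f),
\end{equation}
under conditions on $G_n$ that are recalled in Section~\ref{per}. Related results have since been obtained for Kantorovich-type operators~\cite{K26b} and for algebraic interpolation~\cite{ACK26}.

The proof of~\eqref{i2} in~\cite{K26} starts from a polynomial of near best approximation and needs considerable preparation. It takes from~\cite{V23} the comparison of different Steklov moduli, their equivalence to a $K$-functional, and the inequalities of Jackson, Bernstein, and Nikolskii--Stechkin--Boas. It takes a Marcinkiewicz--Zygmund inequality from~\cite{KT}. It also needs a Jackson theorem for one-sided approximation in $X$, which is obtained by Hermite interpolation of the Bernoulli kernel and requires a separate construction on $\R$.

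Our purpose is to prove~\eqref{i1} and~\eqref{i2} in the same generality without this preparation. Let $h=\gamma/n$, let $T$ be a smooth de la Vall\'ee Poussin mean of $f$ of degree $n$, and let $Df$ be either of the two Steklov differences in~\eqref{om}. We show that, at \emph{every} point $x$,
\begin{equation}\label{i3}
|f(x)-T(x)-Df(x)|+h^s|T^{(s)}(x)|\le C\int_\R\frac{|(I-\dot A_h)^sf(x-ht)|}{1+t^2}\,dt.
\end{equation}
The value $f(x)$ cancels on the left, so only convolutions with bounded kernels remain, and~\eqref{i3} follows on dividing one Fourier transform by another. The right-hand side satisfies Harnack's inequality, so its samples are controlled by its norm. This gives the upper estimates. The lower estimate needs only Taylor's formula and the hypotheses on $G_n$.

Several ingredients are borrowed. Comparing convolution operators by division of their symbols is Shapiro's method~\cite{S68}; multiplier arguments of this kind were applied to Steklov averages by Trigub~\cite{T80} and, in lattices, by Vinogradov~\cite{V23}. The bound for the norm in $X$ in Lemma~\ref{lemP} is a special case of Vinogradov's convolution estimate, and we include its proof. The control of samples by slowly varying majorants is familiar from the Plancherel--P\'olya inequality and Peetre's maximal function. The splitting of $f-G_nf$ in Theorem~\ref{thdir} is the one used in~\cite{KL23}, and the use of $G_nG_nf$ in Theorem~\ref{thsc} is taken from~\cite{K26}; cf.~\cite{DI93}. What we add is the pointwise estimate~\eqref{i3} and the reduction of the theorem to it.

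Section~\ref{aux} contains three lemmas, proved for $\T$ and $\R$ at once. In Section~\ref{per} we deduce~\eqref{i1} and~\eqref{i2} on $\T$ (Theorems~\ref{thdir} and~\ref{thsc}). We also recover the inverse theorem, the convergence criteria, and the results on $K$-functionals from~\cite{K26}, though none of these is needed for the main result. One of the inverse estimates requires a correction; see Remark~\ref{remc}. Section~\ref{nonper} deals with $\R$.

The letter $C$ stands for constants that depend only on $r$, $s$, $\gamma$, $\gamma'$, $M$, $B$, and $K_1,\dots,K_4$, all introduced below. The sign $\asymp$ means inequalities in both directions with such constants.

\section{Notation and auxiliary results}\label{aux}

\subsection{Banach lattices}

We work in the setting of~\cite{K26}. Functions are finite and defined at every point, and functions on $\T$ are viewed as $2\pi$-periodic functions on $\R$. By $X$ we mean a Banach space of measurable functions on $\T$ or $\R$ such that:
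\begin{itemize}
\item[1)] a measurable $f$ with $|f|\le|g|$, $g\in X$, lies in $X$, and $\|f\|_X\le\|g\|_X$;
\item[2)] if $0\le f_j\uparrow f$ and $(f_j)$ is bounded in $X$, then $f\in X$ and $\|f\|_X=\lim\|f_j\|_X$;
\item[3)] for each set $E$ of finite measure, $\chi_E\in X$ and $\int_E|f|\le c_E\|f\|_X$ for all $f\in X$.
\end{itemize}
The following condition is in force throughout.

\begin{assuma}
The operators $A_t$ map $X$ into itself, and $M:=\sup_{t>0}\|A_t\|_{X\to X}$ is finite.
\end{assuma}

We fix $r,s\in\N$ with $2r\ge s$ and numbers $0<\gamma\le\gamma'$. The parameter $n\ge1$ is an integer on $\T$ and a real number on $\R$. We put
$$
h=\gamma/n,\qquad U=(I-\dot A_h)^s,\qquad W=(I-A_h)^r.
$$
The space $X^s$ consists of those $g\in X$ for which $g^{(s-1)}$ is locally absolutely continuous and $g^{(s)}\in X$. By $\Tn$ we denote the set of continuous functions in $X$ whose Fourier transform, in the sense of tempered distributions on $\R$, is supported in $[-n,n]$. On $\T$ these are the trigonometric polynomials of degree at most $n$.

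\subsection{Discrete norms and the Poisson majorant}

For each $n$ we are given nodes $x_k=x_{k,n}$, $k\in\Z$, with
$$
\gamma/n\le x_{k+1}-x_k\le\gamma'/n.
$$
On $\T$ they form a $2\pi$-periodic set. Let
$$
\|f\|_{X_n}=\Big\|\sum_{k\in\Z}|f(x_k)|\chi_{[x_k,x_{k+1})}\Big\|_X,\qquad
\|f\|_*=\|f\|_X+\|f\|_{X_n},
$$
and let $X_n$ be the set of $f\in X$ with $\|f\|_{X_n}<\infty$. On $\T$ we have $X_n=X$. In this notation, $\Omega_n(f)=\|Uf\|_X+\|Wf\|_{X_n}$.

All our estimates are stated in terms of the majorant
$$
Pf(x)=\int_\R\frac{|f(x-ht)|}{1+t^2}\,dt=\int_\R\frac{h\,|f(t)|}{|x-t+ih|^2}\,dt.
$$
The next lemma is the only place where Assumption~A is used.

\begin{lemma}\label{lemP}
If $f\in X$, then $Pf$ is finite everywhere and $\|Pf\|_*\le C\|f\|_X$.
\end{lemma}

\begin{proof}
Since $|x-t+ih|\le(1+|x-y|/h)\,|y-t+ih|$, we have Harnack's inequality
\begin{equation}\label{har}
Pf(y)\le(1+|x-y|/h)^2\,Pf(x),\qquad x,y\in\R.
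\end{equation}
Next, the bound $(1+t^2)^{-1}\le\sum_{j\ge0}4^{1-j}\chi_{[-2^j,2^j]}(t)$ gives
$$
Pf\le\sum_{j\ge0}2^{3-j}A_{2^{j+1}h}|f|.
$$
The partial sums of this series have norms at most $16M\|f\|_X$. By 3) and monotone convergence, $Pf$ is finite almost everywhere, and hence everywhere by~\eqref{har}. By 1) and 2), $\|Pf\|_X\le16M\|f\|_X$. Finally, \eqref{har} with $y=x_k$ and $x\in[x_k,x_{k+1})$ shows that $\|Pf\|_{X_n}\le(1+\gamma'/\gamma)^2\|Pf\|_X$.
\end{proof}

Call a measurable kernel $\psi$ \emph{admissible} if $(1+t^2)\psi(t)$ is bounded on $\R$. For such $\psi$ and $f\in X$, the convolution
$$
\psi_h*f(x):=\int_\R\psi(t)f(x-ht)\,dt
$$
exists at every point, and
\begin{equation}\label{dom}
|\psi_h*f|\le \sup_t\,(1+t^2)|\psi(t)|\cdot Pf.
\end{equation}
The kernels used below depend only on $r$, $s$, and $\gamma$.

We write $\widehat\psi(\xi)=\int_\R\psi(t)e^{-i\xi t}dt$ and note that
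\begin{equation}\label{crit}
m\in C^2(\R),\quad m,m',m''\in L_1(\R)\quad\Longrightarrow\quad m=\widehat\psi\ \text{ with $\psi$ admissible}.
\end{equation}
Indeed, two integrations by parts show that the inverse Fourier transform $\psi$ of $m$ satisfies $2\pi(1+t^2)|\psi(t)|\le\|m-m''\|_{L_1}$.

\subsection{Steklov differences and de la Vall\'ee Poussin means}

The averages $A_h$ and $\dot A_h$ have the kernels $\chi_{[-1/2,1/2]}$ and $\chi_{[-1,0]}$, whose Fourier transforms are
$$
a(\xi)=\frac{\sin(\xi/2)}{\xi/2}\qquad\text{and}\qquad b(\xi)=e^{i\xi/2}a(\xi).
$$
We treat the operators $D=U$ and $D=W$ together, setting $(c,\ell)=(b,s)$ in the first case and $(c,\ell)=(a,r)$ in the second. By the binomial formula,
\begin{equation}\label{kap}
Df=f+\kappa^D_h*f,\qquad 1+\widehat{\kappa^D}=(1-c)^\ell,
\end{equation}
where the kernel $\kappa^D$ is bounded and vanishes outside $[-\ell,\ell]$.

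Fix a real even function $v\in C^\infty(\R)$ that equals $1$ on $[-\gamma/2,\gamma/2]$ and vanishes outside $[-\gamma,\gamma]$. Let $V$ be the Schwartz function with $\widehat V=v$. Each $f\in X$ is a tempered distribution, because $Pf(0)<\infty$. We define
\begin{equation}\label{T}
T=V_h*f.
\end{equation}
This function is smooth, lies in $X$ by~\eqref{dom}, and has the Fourier transform $v(h\xi)\widehat f(\xi)$. Thus $T\in\Tn$.

\begin{lemma}\label{lemE}
Let $D\in\{U,W\}$. At every point,
\begin{align}
|Df-f|&\le C\,Pf, && f\in X,\label{e1}\\
|Dg|&\le Ch^sP(g^{(s)}), && g\in X^s,\label{e2}\\
|Q|+h^s|Q^{(s)}|&\le C\,PQ, && Q\in\Tn.\label{e3}
\end{align}
In particular, $\Tn\subset X^s\subset X_n$.
\end{lemma}

\begin{proof}
Inequality~\eqref{e1} follows from~\eqref{kap} and~\eqref{dom}.

The operator $I-\dot A_h$ lowers the degree of an algebraic polynomial by at least one, and $I-A_h$ lowers it by at least two. As $2r\ge s$, the operator $D$ annihilates all polynomials of degree less than $s$. Let $\rho$ be the difference between $g$ and its Taylor polynomial of degree $s-1$ at $x$. Then $\rho(x)=0$, so $Dg(x)=D\rho(x)=\kappa_h^D*\rho(x)$. This implies~\eqref{e2}, since
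$$
|\rho(y)|\le(\ell h)^{s-1}\int_{x-\ell h}^{x+\ell h}|g^{(s)}(t)|\,dt\le Ch^sP(g^{(s)})(x),\qquad|y-x|\le\ell h.
$$

For~\eqref{e3}, take $\psi(t)=3V(3t)$. Since $\widehat\psi(h\xi)=1$ for $|\xi|\le3n/2$, we have $Q=\psi_h*Q$ and $h^sQ^{(s)}=(\psi^{(s)})_h*Q$, and~\eqref{dom} applies.

The inclusions now follow from Lemma~\ref{lemP} and $|g|\le|Dg-g|+|Dg|$.
\end{proof}

The main step of the proof is estimate~\eqref{i3}.

\begin{lemma}\label{lemK}
Let $f\in X$, $D\in\{U,W\}$, and let $T$ be given by~\eqref{T}. At every point,
$$
|f-T-Df|+h^s|T^{(s)}|\le C\,P(Uf).
$$
\end{lemma}

\begin{proof}
The functions $f-T-Df$ and $h^sT^{(s)}$ have the form $\theta_h*f$, with the admissible kernels $\theta=-V-\kappa^D$ and $\theta=V^{(s)}$, respectively. It suffices to find, in each case, an admissible $\psi$ with $\widehat\theta=\widehat\psi\,(1-b)^s$. Indeed, then $\theta=\psi+\psi*\kappa^U$ almost everywhere. The kernel $|\psi|*|\kappa^U|$ is admissible, so Fubini's theorem gives $\theta_h*f=\psi_h*(Uf)$ at every point, and~\eqref{dom} applies.

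We must therefore show that
$$
p=\frac{1-v-(1-c)^\ell}{(1-b)^s}\qquad\text{and}\qquad q=\frac{(i\xi)^s\,v}{(1-b)^s}
$$
are Fourier transforms of admissible kernels. We have $|b(\xi)|<1$ for $\xi\ne0$, and
$$
1-b(\xi)=-i\xi/2+O(\xi^2),\qquad 1-a(\xi)=O(\xi^2),\qquad\xi\to0.
$$
So the denominator vanishes only at the origin, to order exactly $s$. Near the origin the numerators equal $-(1-c)^\ell$ and $(i\xi)^s$. These functions are analytic and vanish to order at least $s$, because $2r\ge s$. Hence $p,q\in C^\infty(\R)$. Since $q$ has compact support, \eqref{crit} applies to it.

From $p$ we first subtract its leading term at infinity. For $|\xi|>\gamma$,
$$
p-\ell c=\frac{1-(1-c)^\ell-\ell c\,(1-b)^s}{(1-b)^s}.
$$
The numerator is a polynomial in $b$ and $c$ without constant or linear terms. As $|\xi|\to\infty$, the functions $a$, $b$ and all their derivatives are $O(|\xi|^{-1})$. Consequently, $p-\ell c$ and its first two derivatives are $O(\xi^{-2})$, and~\eqref{crit} applies to $p-\ell c$. It remains to recall that $c$ is the Fourier transform of the indicator of a bounded interval, which is an admissible kernel.
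\end{proof}

Taking norms, we obtain the form in which the lemmas will be used.

\begin{corollary}\label{corN}
Let $f\in X_n$, $g\in X^s$, and let $T$ be given by~\eqref{T}. Then
\begin{gather}
\|f-T\|_*+n^{-s}\|T^{(s)}\|_X\le C\,\Omega_n(f),\label{up}\\
\Omega_n(f)\le C\big(\|f-g\|_*+n^{-s}\|g^{(s)}\|_X\big).\label{low}
\end{gather}
\end{corollary}

\begin{proof}
In Lemma~\ref{lemK}, apply $\|\cdot\|_X$ when $D=U$ and $\|\cdot\|_{X_n}$ when $D=W$. By Lemma~\ref{lemP},
\begin{equation}\label{two}
\begin{split}
\|f-T\|_X+n^{-s}\|T^{(s)}\|_X&\le C\|Uf\|_X,\\
\|f-T-Wf\|_{X_n}&\le C\|Uf\|_X,
\end{split}
\end{equation}
and~\eqref{up} follows. Next, writing $Df=D(f-g)+Dg$ and using~\eqref{e1} and~\eqref{e2}, we get
\begin{equation}\label{Df}
|Df|\le|f-g|+C\,P(f-g)+Ch^sP(g^{(s)}).
\end{equation}
The same choice of norms gives~\eqref{low}.
\end{proof}

\section{Main results in the periodic case}\label{per}

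Let $X=X(\T)$. As in~\cite{K26}, let $(\Phi_n)$ be an increasing family of linear subspaces of $X^s$ with $\Phi_0=\{0\}$ and
\begin{equation}\label{ber}
\|\varphi^{(s)}\|_X\le(Bn)^s\|\varphi\|_X,\qquad\varphi\in\Phi_n.
\end{equation}
By~\eqref{e3} and Lemma~\ref{lemP}, one may take $\Phi_n=\Tn$ for $n\ge1$. The sampling operators are
$$
G_nf=\sum_kf(x_{k,n})\varphi_{k,n},\qquad\varphi_{k,n}\in\Phi_n,\qquad G_0=0,
$$
where the sum runs over the nodes in one period. Each theorem below assumes some of the following conditions from~\cite{K26}, with positive constants $K_1,\dots,K_4$ independent of $n$:
\begin{align}
\|G_nf\|_X&\le K_1\|f\|_{X_n}, && f\in X_n,\tag{$A_1$}\label{a1}\\
\|G_nf\|_X&\ge K_2\|f\|_{X_n}, && f\in X_n,\tag{$A_2$}\label{a2}\\
\|Q-G_nQ\|_X&\le K_3n^{-s}\|Q^{(s)}\|_X, && Q\in\Tn,\tag{$A_3$}\label{a3}\\
\|Q-G_nQ\|_X&\ge K_4n^{-s}\|Q^{(s)}\|_X, && Q\in\Tn.\tag{$A_4$}\label{a4}
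\end{align}

\subsection{Direct and inverse estimates}

The first theorem contains~\cite[Theorem~3.1]{K26}.

\begin{theorem}\label{thdir}
Under conditions~\eqref{a1} and~\eqref{a3}, every $f\in X$ satisfies
\begin{equation}\label{d1}
\|f-G_nf\|_X\le C\,\Omega_n(f).
\end{equation}
When $G_n$ also takes its values in $\Tn$, we have
\begin{equation}\label{d2}
\|f-G_nf\|_X+\|f-G_nf\|_{X_n}+n^{-s}\|(G_nf)^{(s)}\|_X\le C\,\Omega_n(f).
\end{equation}
\end{theorem}

\begin{proof}
Take $T$ from~\eqref{T} and put
$$
Q=G_nf-T=G_n(f-T)+(G_nT-T).
$$
By~\eqref{a1}, \eqref{a3}, and~\eqref{up},
$$
\|Q\|_X\le K_1\|f-T\|_{X_n}+K_3n^{-s}\|T^{(s)}\|_X\le C\,\Omega_n(f).
$$
As $G_nf=T+Q$, this and~\eqref{up} give~\eqref{d1}. If $G_nf\in\Tn$, then $Q\in\Tn$. In that case~\eqref{e3} and Lemma~\ref{lemP} yield $\|Q\|_*+n^{-s}\|Q^{(s)}\|_X\le C\|Q\|_X$. Adding this to~\eqref{up}, we get~\eqref{d2}.
\end{proof}

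For the inverse estimates, put
$$
e_k=\|f-G_kf\|_X,\qquad \Sigma_n=e_n+\frac1{n^s}\sum_{k=0}^{\lfloor n\rfloor}(k+1)^{s-1}e_k.
$$

\begin{theorem}\label{thinv}
Let $f\in X$.
\begin{itemize}
\item[(i)] Under conditions~\eqref{a1}, \eqref{a2}, and~\eqref{a3}, we have $\Omega_n(f)\le C\,\Sigma_n$.
\item[(ii)] Without any of these conditions, $\Omega_n(f)\le C\big(\|f-G_nf\|_{X_n}+\Sigma_n\big)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $g=G_nf$. We estimate $g^{(s)}$ by Bernstein's telescoping argument, in its usual form for errors that need not be monotone. Let $2^m\le n<2^{m+1}$. For $0\le j\le m$, let $k_j$ minimize $e_k$ over the integers $k\in(2^{j-1},2^j]$, so that
$$
2^{(j-1)s}e_{k_j}\le\sum_{2^{j-1}<k\le2^j}(k+1)^{s-1}e_k.
$$
Put $k_{-1}=0$ and $k_{m+1}=n$. Then $g$ is the sum of the functions $G_{k_j}f-G_{k_{j-1}}f\in\Phi_{2^j}$ over $0\le j\le m+1$. By~\eqref{ber},
\begin{equation}\label{tel}
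\|g^{(s)}\|_X\le\sum_{j=0}^{m+1}(B2^j)^s(e_{k_j}+e_{k_{j-1}})\le Cn^s\Sigma_n.
\end{equation}
Now (ii) follows from~\eqref{low}. For (i), apply~\eqref{a2}, and then~\eqref{d1} and~\eqref{low} with $g$ in place of $f$:
$$
K_2\|f-g\|_{X_n}\le\|G_n(f-g)\|_X=\|g-G_ng\|_X\le C\,\Omega_n(g)\le Cn^{-s}\|g^{(s)}\|_X.
$$
By~\eqref{tel}, the discrete term in (ii) is thus at most $C\,\Sigma_n$.
\end{proof}

\begin{remark}\label{remc}
In~\cite[Theorem~3.2(i)]{K26}, part (i) is printed without the separate term $e_n$ of $\Sigma_n$. The proof given there does produce this term, and it appears in the corresponding results of~\cite{KL23, ACK26}. It cannot be omitted. Let $X=L_2(\T)$ with the normalized measure, and let $G_n$ be trigonometric interpolation at the points $2\pi k/(2n+1)$. Then \eqref{a1}--\eqref{a3} hold. If $f$ is the indicator of the single point $2\pi/(2n+1)$, then $e_k=0$ for $k<n$, while $\Omega_n(f)=e_n=(2n+1)^{-1/2}$. Hence $\Sigma_n-e_n\le2^{s-1}\Omega_n(f)/n$.
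\end{remark}

\begin{corollary}\label{corr}
Assume~\eqref{a1} and~\eqref{a3}, and let $f\in X$. Suppose either that~\eqref{a2} holds and $\varepsilon_n=\|f-G_nf\|_X$, or that each $G_n$ takes its values in $\Tn$ and $\varepsilon_n=\|f-G_nf\|_*$.
\begin{itemize}
\item[(i)] For $0<\alpha<s$, the relations $\varepsilon_n=O(n^{-\alpha})$ and $\Omega_n(f)=O(n^{-\alpha})$ are equivalent.
\item[(ii)] If $\bigcup_n\Tn$ is dense in $X$, then $\varepsilon_n\to0$ if and only if $\|(I-A_{\gamma/n})^rf\|_{X_n}\to0$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Theorems~\ref{thdir} and~\ref{thinv}. In (ii), density and~\eqref{Df} give $\|Uf\|_X\to0$, so Theorem~\ref{thdir} proves sufficiency. Conversely, let $\varepsilon_n\to0$ and $Q=G_nf-T$. Then $\|Q\|_X\to0$ and $\|T-G_nT\|_X\to0$ by~\eqref{two} and~\eqref{a3}. In the two cases we have, respectively,
$$
K_2\|f-T\|_{X_n}\le\|Q\|_X+\|T-G_nT\|_X,\qquad\|f-T\|_{X_n}\le\varepsilon_n+C\|Q\|_X.
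$$
Thus $\|f-T\|_{X_n}\to0$, and $\|Wf\|_{X_n}\to0$ by~\eqref{two}.
\end{proof}

\subsection{Strong converse inequalities}

We now prove~\eqref{i2}, that is, \cite[Theorem~3.3]{K26}.

\begin{theorem}\label{thsc}
Let $G_n$ take its values in $\Tn$ and satisfy~\eqref{a1}, \eqref{a3}, and~\eqref{a4}. Then every $f\in X$ satisfies
$$
\|f-G_nf\|_X+\|f-G_nf\|_{X_n}\asymp\|(I-\dot A_{\gamma/n})^sf\|_X+\|(I-A_{\gamma/n})^rf\|_{X_n}.
$$
\end{theorem}

\begin{proof}
The upper bound for the error is contained in~\eqref{d2}. For the lower bound, let $g=G_nf\in\Tn$. By~\eqref{a4} and~\eqref{a1},
$$
K_4n^{-s}\|g^{(s)}\|_X\le\|g-G_ng\|_X=\|G_n(f-g)\|_X\le K_1\|f-g\|_{X_n}.
$$
Hence~\eqref{low} gives $\Omega_n(f)\le C\|f-g\|_*$.
\end{proof}

\subsection{$K$-functionals and their realizations}

Theorems~3.4 and~3.5 of~\cite{K26} require no further work.

\begin{theorem}\label{thK}
Every $f\in X$ satisfies
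$$
\Omega_n(f)\asymp\inf_{g\in X^s}\big(\|f-g\|_X+\|f-g\|_{X_n}+n^{-s}\|g^{(s)}\|_X\big).
$$
If $G_n$ takes its values in $\Tn$ and satisfies~\eqref{a1} and~\eqref{a3}, then the infimum may be replaced by the value at $g=G_nf$.
\end{theorem}

\begin{proof}
Combine~\eqref{low} with~\eqref{up} for the first assertion, and with~\eqref{d2} for the second.
\end{proof}

\section{Main results in the non-periodic case}\label{nonper}

Now let $X=X(\R)$ and let $n\ge1$ be real. In the notation of~\cite{K26}, $n=\sigma$ and $\Tn=\mathcal B_X^\sigma$. With spaces $\Phi_n$ as in Section~\ref{per}, consider
$$
G_nf=\sum_{k\in\Z}f(x_{k,n})\varphi_{k,n},\qquad\varphi_{k,n}\in\Phi_n,
$$
where, as in~\cite{K26}, the series is assumed to converge in $X$ for each $f\in X_n$.

By~\eqref{ber}, the $s$th derivatives of the partial sums also converge in $X$. By 3), the partial sums and their $s$th derivatives converge in $L_1$ on bounded intervals. So the series converges locally uniformly, and its sum lies in $X^s$. For the same reason, the closures of the spaces $\Phi_n$ in $X$, represented by continuous functions, lie in $X^s$ and satisfy~\eqref{ber}. We may therefore assume that $G_nf\in\Phi_n$.

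The following statement contains Theorems~4.1 and~4.3 of~\cite{K26}, as well as Theorem~4.2 there with the correction described in Remark~\ref{remc}.

\begin{theorem}
On $\R$, Theorems~\ref{thdir}, \ref{thsc}, and~\ref{thK} hold for all real $n\ge1$ and all $f\in X_n$. So does Theorem~\ref{thinv}, whenever the functions $G_kf$ occurring in $\Sigma_n$ are defined. Corollary~\ref{corr} holds for $f\in\bigcap_{n\ge1}X_n$.
\end{theorem}

\begin{proof}
Section~\ref{aux} covers $\R$, and the proofs in Section~\ref{per} use neither periodicity nor the fact that $n$ is an integer. They apply $G_n$ only to linear combinations of $f$ and functions in $X^s$, and these belong to $X_n$ by Lemma~\ref{lemE}. The proofs therefore apply word for word.
\end{proof}

\end{document}
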